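\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\HF}{\mathsf{HF}}
\newcommand{\HFL}{\mathsf{HFL}}
\newcommand{\Links}{\mathsf{Links}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ws}{\mathsf{w}}
\newcommand{\zs}{\mathsf{z}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\Arcs}{\mathsf{A}}
\newcommand{\fmap}{\mathfrak{f}}
\newcommand{\gmap}{\mathfrak{g}}
\newcommand{\sps}{\mathfrak{s}}
\newcommand{\spt}{\mathfrak{t}}
\newcommand{\x}{\mathbf{x}}

\title{Spanning trees and the Heegaard-Floer TQFT for link cobordisms}
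\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eftekhary's theorem that link Floer homology yields a TQFT for undecorated link cobordisms. The proof reads the bypass relation as a conservation law at the vertices of a graph on the surface, and then exchanges edges between spanning trees. It also gives more: for every link cobordism, the map is independent of the decoration on the whole common kernel of the basepoint actions $\Phi_w$.
\end{abstract}

\tableofcontents

\section{Introduction}

Heegaard-Floer homology, due to Ozsv\'ath and Szab\'o \cite{OS-3m,OS-4m}, assigns modules to pointed $3$-manifolds and homomorphisms to cobordisms between them. Its versions for knots and links \cite{OS-knot,Ras,OS-link} are natural \cite{JTZ}, and cobordism maps for them were constructed by Juh\'asz \cite{Ju}, by Alishahi and Eftekhary \cite{AE}, and by Zemke \cite{Ze1}. These constructions need basepoints on the links and a decoration on the surface. Eftekhary \cite{Ef} discovered that both choices can be removed by passing to suitable submodules. His theory is defined on the following category.

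\begin{defn}
A \emph{link} $(Y,L)$ is a closed oriented $3$-manifold $Y$ with an oriented link $L$ that meets each component of $Y$. A \emph{link cobordism} $(X,S):(Y,L)\to(Y',L')$ is a compact oriented cobordism $X$ from $Y$ to $Y'$ with a properly embedded compact oriented surface $S$ bounded by $-L\amalg L'$. Each component of $X$ and of $S$ is required to meet both ends. We call $(X,S)$ a \emph{concordance} if $S$ is a union of annuli. Links and link cobordisms, the latter taken up to diffeomorphism relative to the boundary, form the category $\Links$.
\end{defn}

Let $\F=\mathbb{Z}/2$, and consider the rings
\[
\Abb^-=\F[\uu,\vv],\qquad \Abb^\circ=\Abb^-/\langle\uu\rangle=\F[\vv],\qquad \Abb^\wedge=\Abb^-/\langle\uu,\vv\rangle=\F .
\]
Over the last two, the result takes the following form.

\begin{thm}\label{thm:functor}
For $\star=\circ,\wedge$, the modules $\HF^\star(Y,L)$ described below form a functor
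\[
\HF^\star:\Links\to\Abb^\star\text{-}\mathsf{Modules}.
\]
They split over $\SpinC(Y)$ into relatively bi-graded summands, and the weak submodules $\HF^\circ_w(Y,L)\subset\HF^\circ(Y,L)$ form a subfunctor.
\end{thm}

The two functors of \cite[Theorem~1.2]{Ef} are $\HF_w^\circ$ and the restriction of $\HF^\circ$ to concordances.

To state the full result we need some notation. A \emph{marking} $\pp=(\ws,\zs)$ of $L$ consists of two finite sets of basepoints which meet every component of $L$ and alternate along it. For $\star\in\{-,\circ,\wedge\}$ and $\sps\in\SpinC(Y)$, let $\HFL^\star(Y,L,\pp,\sps)$ be link Floer homology over $\Abb^\star$, where a holomorphic disk $\phi$ has weight $\uu^{n_\ws(\phi)}\vv^{n_\zs(\phi)}$. For $w\in\ws$, counting the same disks with weight $n_w(\phi)\uu^{n_\ws(\phi)-1}\vv^{n_\zs(\phi)}$ gives a homogeneous endomorphism $\Phi_w$ of this module. Following \cite{Ef}, put
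\begin{align*}
\HF^\star(Y,L,\sps;\pp)&=\bigcap_{w\in\ws}\ker\Phi_w\ \subset\ \HFL^\star(Y,L,\pp,\sps),\\
\HF^\star_w(Y,L,\sps;\pp)&=\HF^\star(Y,L,\sps;\pp)\cap\vv\cdot\HFL^\star(Y,L,\pp,\sps).
\end{align*}
The second module is the \emph{weak} submodule.

Given markings $\pp$ of $L$ and $\pp'=(\ws',\zs')$ of $L'$, a \emph{decoration} of $(X,S)$ is a family $\Arcs\subset S$ of disjoint properly embedded arcs matching $\ws$ with $\ws'$. Taking a neighborhood of $\Arcs$ as the $\ws$-region in the TQFT of \cite{Ze1} (see Remark~\ref{rmk:conventions}) gives, for $\spt\in\SpinC(X)$, a map
\[
\fmap^\star_{X,S,\Arcs,\spt}:\HFL^\star(Y,L,\pp,\spt|_Y)\to\HFL^\star(Y',L',\pp',\spt|_{Y'}).
\]

\begin{thm}\label{thm:main}
Let $\star\in\{-,\circ,\wedge\}$.
\begin{enumerate}
\item[(a)] As $\pp$ varies, the modules $\HF^\star(Y,L,\sps;\pp)$ are related by a canonical transitive system of isomorphisms, which respect the weak submodules and the relative bi-gradings. They therefore define concrete modules $\HF_w^\star(Y,L,\sps)\subset\HF^\star(Y,L,\sps)$, whose direct sums over $\sps$ are denoted by $\HF^\star_w(Y,L)\subset\HF^\star(Y,L)$.
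\item[(b)] Every link cobordism $(X,S):(Y,L)\to(Y',L')$ and every $\spt\in\SpinC(X)$ determine an $\Abb^\star$-homomorphism
\[
\gmap^\star_{X,S,\spt}:\HF^\star(Y,L,\spt|_Y)\to\HF^\star(Y',L',\spt|_{Y'})
\]
which is the restriction of $\fmap^\star_{X,S,\Arcs,\spt}$ for every decoration $\Arcs$, with any number of arcs. It sends the weak submodule into the weak submodule.
\item[(c)] A product cobordism induces the identity. If $(X'',S'')=(X',S')\circ(X,S)$, then
\begin{equation}\label{eq:composition}
\gmap^\star_{X',S',\spt'}\circ\gmap^\star_{X,S,\spt}
=\sum_{\substack{\spt''\in\SpinC(X'')\\ \spt''|_X=\spt,\ \spt''|_{X'}=\spt'}}\gmap^\star_{X'',S'',\spt''}.
\end{equation}
\end{enumerate}
\end{thm}

This contains \cite[Theorems~1.3 and 1.4]{Ef}. There, independence of the decoration is proved on $\HF^\star$ for concordances, and only on $\HF_w^\star$ for general cobordisms. The discussion after \cite[Theorem~1.3]{Ef} leaves open whether two decorations can give different maps on $\HF^\star$. By part (b), they cannot.

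The proof in \cite{Ef} is the only earlier one we know of, and the recent work of Mahkam \cite{Ma} refers to it for changes of decoration. It presents cobordisms by trisection diagrams, and connects any two decorations by twists and perturbations through a study of cell decompositions. It then finds the effect of each move, using the twist formula, triangle counts for simple perturbations, merges and splits, and a degeneration of holomorphic quadrilaterals. The last step introduces the factor $\vv$ which makes the weak submodules necessary.

Our argument needs none of these steps. We allow any graph $G\subset S$ in place of $\Arcs$. Fix a class $\x$ killed by all $\Phi_w$, and label each edge $e$ of $G$ by the image of $\x$ under the map for ``$G$ cut at $e$''. The bypass relation says that the labels add up to zero at every interior vertex, and the labels at the incoming basepoints vanish. So the labels form a $1$-cycle in $G/\ws'$. When this graph has a single circuit, it therefore does not matter where the circuit is cut. Since any two spanning trees of a graph differ by such changes, the theorem follows. The same argument on a product cobordism removes the dependence on the marking.

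The local tools are due to others. The bypass relation comes from Honda, Kazez and Mati\'c \cite{HKM} and was proved for link Floer homology by Zemke \cite{Ze1,Ze2}. The closest precedent for our argument is his derivation in \cite{Ze2} of Sarkar's twist formula \cite{Sa} from one bypass triple, which amounts to the case of a single circuit in an annulus. Describing the $\ws$-region by a graph, and $\Phi_w$ by a broken edge, also goes back to Zemke \cite{Ze1,Ze3}, and Juh\'asz and Zemke compare dividing sets by bypasses in \cite{JZ}. Related ideas in contact topology are Fink's exterior algebra model for dividing sets \cite{Fi} and the dividing sets built from spanning trees by K\'alm\'an and Mathews \cite{KM}.

\section{Background on decorated link cobordisms}

From now on $\star$ is fixed and is dropped from the notation.

\subsection{The decorated TQFT}

Let $(X,S)$ be a link cobordism with markings $\pp$ and $\pp'$ on its ends, possibly of different sizes. A \emph{dividing set} is a properly embedded $1$-manifold which splits $S$ into two subsurfaces $S_\ws\supset\ws\cup\ws'$ and $S_\zs\supset\zs\cup\zs'$ meeting along it, and which cuts $\partial S$ into arcs containing one basepoint each. Closed components are allowed. For each dividing set and each $\spt\in\SpinC(X)$, Zemke defines an $\Abb$-linear map
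\[
\HFL(Y,L,\pp,\spt|_Y)\to\HFL(Y',L',\pp',\spt|_{Y'}).
\]
We use the following properties. They hold up to $\F[\uu,\vv]$-linear chain homotopy, and hence for all three values of $\star$.

\begin{enumerate}
\item[(Z1)] \emph{Functoriality} \cite[Theorems~A and B]{Ze1}. The maps are invariant under diffeomorphisms relative to the boundary, and so under isotopies of the dividing set. A product cobordism with the vertical dividing set induces the identity. The maps satisfy the composition law \eqref{eq:composition}, where $S''$ carries the union of the two dividing sets.
\item[(Z2)] \emph{The bypass relation} \cite[Lemma~1.4]{Ze2}, \cite[Section~1.2]{Ze1}. Suppose that three dividing sets agree outside a disk in the interior of $S$, and that inside it they are the three ways of joining six boundary points by three parallel chords. Then the three maps add up to zero.
\item[(Z3)] \emph{The basepoint action} \cite[Lemma~4.1]{Ze2}, \cite[Section~4]{Ze1}. On a product cobordism, start from the vertical dividing set and sever the strip of $S_\ws$ containing $w$, leaving a half-disk at each end. The resulting map is $\Phi_w$.
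\end{enumerate}

Properties (Z2) and (Z3) express the identities
\[
S^+T^-+T^+S^-\simeq\Id\qquad\text{and}\qquad S^+S^-\simeq\Phi_w
\]
for the quasi-stabilization maps, which add or remove two adjacent basepoints. In different notation, these identities are also used in the proof of \cite[Proposition~3.4]{Ef}.

Two routine features of the construction are needed for the gradings and for summing over $\SpinC$ structures. First, on a product cobordism the maps are compositions of quasi-stabilization and diffeomorphism maps, so they respect the relative bi-grading. Second, for $\star=\circ,\wedge$ and a fixed dividing set, only finitely many $\spt$ give a nonzero map. Indeed, when $\uu=0$ a single weakly admissible triple computes the $2$-handle maps for all $\spt$, and it carries only finitely many non-negative triangle classes with $n_\ws=0$ (compare \cite[Theorem~3.3]{OS-4m}).

\begin{rmk}\label{rmk:conventions}
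The strips around $\Arcs$ are named $S_\zs$ in \cite{Ef}. In the coloring of \cite{Ze1} they are the $\ws$-region: the maps of \cite[Section~3.3]{Ef} cap off an unlink by the generator of top $\mathrm{gr}_\ws$-degree, which corresponds to disks whose $\ws$-region consists of bigons. The statement itself also forces this reading. With the opposite coloring, a birth followed by a merge would induce $T^+$, and since $\Phi_wT^+=S^+\neq0$, the merge would not preserve the kernels. We also follow \cite[Section~3.1]{Ef} in setting $\uu=0$ for $\star=\circ$. Our proof works equally well with $\vv=0$.
\end{rmk}

\subsection{Dividing sets from graphs}

By a \emph{graph on $S$} we mean a finite, piecewise smoothly embedded graph $G\subset S$ without isolated vertices, such that $G\cap\partial S=\ws\cup\ws'$ and these points are vertices of valence one. After subdividing, we may assume that no edge is a loop. Taking $S_\ws$ to be a thin regular neighborhood of $G$ defines a dividing set. With $\spt$ fixed, we denote its map by $\fmap_G$. In particular, $\fmap_\Arcs=\fmap_{X,S,\Arcs,\spt}$.

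A \emph{whisker} is an arc in the interior of $S$ which meets $G$ in exactly one of its endpoints and nowhere else. Attaching a whisker changes the neighborhood of $G$ by an isotopy, so it does not change $\fmap_G$.

To \emph{cut} an edge $e$ is to delete a short open interval from its interior, keeping the two remaining pieces. We write $G_e$ for the resulting graph. The map $\fmap_{G_e}$ does not depend on the position of the gap along $e$.

\section{The link cobordism TQFT}

\subsection{Moving between rooted forests}

Fix a link cobordism $(X,S)$, arbitrary markings $\pp$ and $\pp'$ of its ends, and $\spt\in\SpinC(X)$. For a graph $G$ on $S$, let $G/\ws'$ be the abstract graph obtained by identifying all the points of $\ws'$ to one vertex.

\begin{defn}
A graph $T$ on $S$ is a \emph{rooted forest} if $T/\ws'$ is a tree. Equivalently, each component of $T$ is a tree containing exactly one point of $\ws'$ (and any number of points of $\ws$).
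\end{defn}

Every decoration is a rooted forest. Unlike decorations, rooted forests exist for all $\pp$ and $\pp'$. To build one, start with a short arc at each point of $\ws'$. Then, for each $w\in\ws$ in turn, add an arc which runs from $w$ through the interior of $S$ until it first meets the part already drawn. This is possible because every component of $S$ meets $L'$.

\begin{thm}\label{thm:forest}
Let $\x\in\HF(Y,L,\spt|_Y;\pp)$ and let $T$ be a rooted forest. Then $\fmap_T(\x)$ belongs to $\HF(Y',L',\spt|_{Y'};\pp')$ and does not depend on $T$.
\end{thm}

We prepare the proof with two lemmas about an arbitrary graph $G$ on $S$.

\begin{lem}\label{lem:vertex}
If $e_1,\dots,e_k$ are the edges at a vertex $a$ of $G$ in the interior of $S$, then
\[
\fmap_{G_{e_1}}+\dots+\fmap_{G_{e_k}}=0.
\]
\end{lem}

\begin{proof}
Make all the cuts inside a small disk $D$ around $a$.

If $k=3$, the neighborhood of $G_{e_i}$ meets $D$ in a half-disk where $e_i$ enters, together with a band joining the other two edges (Figure~\ref{fig:bypass}). Its dividing set in $D$ consists of three parallel chords, and $i=1,2,3$ give the three configurations in (Z2).

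If $k=2$, the two dividing sets are isotopic, so the two terms cancel.

If $k=1$, attach two short whiskers at $a$. Whichever of the three edges at $a$ is now cut, $S_\ws\cap D$ consists of a half-disk where $e_1$ enters and a disjoint disk in the interior of $D$. All three maps thus equal $\fmap_{G_{e_1}}$, and the trivalent case gives $\fmap_{G_{e_1}}=3\fmap_{G_{e_1}}=0$.

If $k>3$, split $a$ inside $D$ into vertices of valences $3$ and $k-1$, joined by a new edge. Up to isotopy, this does not change the neighborhood of any $G_{e_i}$. By induction the relation holds at both new vertices. In the sum of the two relations, the term of the new edge appears twice and cancels.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \pos/\ang in {0/0,3.2/120,6.4/240}{
  \begin{scope}[shift={(\pos,0)},rotate=\ang]
    \begin{scope}
      \clip (0,0) circle (1);
      \draw[line width=9pt,gray!45,line cap=round,line join=round]
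        (210:1.1)--(0,0)--(330:1.1) (0,0)--(90:0.15) (90:0.72)--(90:1.1);
      \draw[thick]
        (210:1.1)--(0,0)--(330:1.1) (0,0)--(90:0.15) (90:0.72)--(90:1.1);
    \end{scope}
    \draw[dashed] (0,0) circle (1);
  \end{scope}}
\node at (1.6,0) {$+$};
\node at (4.8,0) {$+$};
\node at (8.1,0) {$=\ 0$};
\end{tikzpicture}
\caption{The three cuts at a trivalent vertex form a bypass triple. The region $S_\ws$ is shaded.}
\label{fig:bypass}
\end{figure}

Now fix $\x$ as in Theorem~\ref{thm:forest}, and put $M=\HFL(Y',L',\pp',\spt|_{Y'})$. Define a cellular $1$-chain of $G$ with coefficients in $M$ by
\[
c_G=\sum_{e}\fmap_{G_e}(\x)\cdot e\ \in\ C_1(G;M).
\]
The edges need not be oriented, since $2M=0$.

\begin{lem}\label{lem:cycle}
We have
\[
\partial c_G=\sum_{w'\in\ws'}\Phi_{w'}\big(\fmap_G(\x)\big)\cdot w'.
\]
In particular, $c_G$ is a $1$-cycle of $G/\ws'$.
\end{lem}

\begin{proof}
The coefficient of an interior vertex in $\partial c_G$ is zero by Lemma~\ref{lem:vertex}. If $e$ is the edge at $w\in\ws$, slide its gap into a collar of $L$ in which $G$ is vertical. Then (Z1) and (Z3) give $\fmap_{G_e}(\x)=\fmap_G(\Phi_w(\x))=0$. If $e$ is the edge at $w'\in\ws'$, the same argument in a collar of $L'$ gives $\fmap_{G_e}(\x)=\Phi_{w'}(\fmap_G(\x))$. This proves the formula. The coefficients of any boundary add up to zero, so $\partial c_G$ vanishes once the points of $\ws'$ are identified.
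\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
The tree $T/\ws'$ has no nonzero $1$-cycle, so $c_T=0$. The formula of Lemma~\ref{lem:cycle} then shows that $\Phi_{w'}(\fmap_T(\x))=0$ for all $w'\in\ws'$. This is the first claim.

Let $T_0$ and $T_1$ be rooted forests. After a small isotopy, they coincide in a collar of $\partial S$ and meet in finitely many points elsewhere. Then $G=T_0\cup T_1$ is a graph on $S$, and $G/\ws'$ is connected. For a set $E$ of edges of $G$, let $G[E]$ be obtained from $G$ by cutting every edge outside $E$.

Extend the tree $T_i/\ws'$ to a spanning tree $\tau_i$ of $G/\ws'$. Since $T_i$ already contains all the edges which meet $\partial S$, the graph $G[\tau_i]$ is built from $T_i$ by successively attaching whiskers: first the remaining edges of $\tau_i$, and then the pieces of the cut edges. Hence $\fmap_{G[\tau_i]}=\fmap_{T_i}$. It remains to show that $\fmap_{G[\tau]}(\x)=\fmap_{G[\tau_1]}(\x)$ for every spanning tree $\tau$ of $G/\ws'$.

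We use induction on the number of edges in $\tau_1\setminus\tau$. If $\tau\neq\tau_1$, choose $e'\in\tau_1\setminus\tau$. Then $\tau\cup\{e'\}$ contains a unique circuit $\gamma$. This circuit passes through $e'$, and also through some edge $e\notin\tau_1$, because $\tau_1$ is a tree. The spanning tree
\[
\tau'=(\tau\cup\{e'\})\setminus\{e\}
\]
shares one more edge with $\tau_1$ than $\tau$ does.

Put $H=G[\tau\cup\{e'\}]$, so that $H_{e'}=G[\tau]$ and $H_e=G[\tau']$. The only circuit of $H/\ws'$ is $\gamma$, so Lemma~\ref{lem:cycle} gives $c_H=m\cdot\gamma$ for some $m\in M$. Comparing the coefficients of $e'$ and $e$, we obtain
\[
\fmap_{G[\tau]}(\x)=m=\fmap_{G[\tau']}(\x),
\]
which completes the induction.
\end{proof}

\subsection{The Heegaard-Floer groups and the cobordism maps}

The theorems of the introduction are now formal consequences of Theorem~\ref{thm:forest}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
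For any markings $\pp$ and $\pp'$, Theorem~\ref{thm:forest} defines a homomorphism
\[
\gmap^{\pp,\pp'}_{X,S,\spt}:\HF(Y,L,\spt|_Y;\pp)\to\HF(Y',L',\spt|_{Y'};\pp'),
\]
the common restriction of the maps $\fmap_T$ for all rooted forests $T$. It is a diffeomorphism invariant by (Z1). It preserves the weak submodules, because $\fmap_T$ is defined on all of $\HFL$ and commutes with $\vv$.

Suppose that $T\subset S$ is a rooted forest from $\pp$ to $\pp'$, and that $T'\subset S'$ is a rooted forest from $\pp'$ to $\pp''$. Each component of $T$ is a tree attached to $T'$ at a single point, so $T\cup T'$ is a rooted forest in $S''=S\cup S'$. By (Z1),
\begin{equation}\label{eq:marked}
\gmap^{\pp',\pp''}_{X',S',\spt'}\circ\gmap^{\pp,\pp'}_{X,S,\spt}
=\sum_{\spt''|_X=\spt,\ \spt''|_{X'}=\spt'}\gmap^{\pp,\pp''}_{X'',S'',\spt''}.
\end{equation}
If one of the two cobordisms is a product, the sum has a single term.

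For markings $\pp$ and $\qq$ of the same link $(Y,L)$, let
\[
\iota_{\pp,\qq}:\HF(Y,L,\sps;\pp)\to\HF(Y,L,\sps;\qq)
\]
be the map $\gmap^{\pp,\qq}$ of the product cobordism. The vertical forest gives $\iota_{\pp,\pp}=\Id$, and \eqref{eq:marked} gives $\iota_{\qq,\mathsf r}\circ\iota_{\pp,\qq}=\iota_{\pp,\mathsf r}$. These maps are therefore a transitive system of isomorphisms. They respect the relative bi-grading, as do all maps of a product cobordism. They identify the weak submodules, since both $\iota_{\pp,\qq}$ and its inverse $\iota_{\qq,\pp}$ preserve them. Define $\HF(Y,L,\sps)$ to be the module of families $(\x_\pp)_\pp$ with $\x_\qq=\iota_{\pp,\qq}(\x_\pp)$, and define $\HF_w(Y,L,\sps)$ in the same way. This proves (a).

Applying \eqref{eq:marked} with a product cobordism on either side of $(X,S)$, we find
\[
\iota_{\pp',\qq'}\circ\gmap^{\pp,\pp'}_{X,S,\spt}
=\gmap^{\pp,\qq'}_{X,S,\spt}
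=\gmap^{\qq,\qq'}_{X,S,\spt}\circ\iota_{\pp,\qq}.
\]
So the maps for the various markings define a single homomorphism $\gmap_{X,S,\spt}$. Every decoration $\Arcs$ is a rooted forest, so $\gmap_{X,S,\spt}$ is the restriction of $\fmap_{X,S,\Arcs,\spt}$. This proves (b). Part (c) follows from $\iota_{\pp,\pp}=\Id$ and \eqref{eq:marked}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functor}]
For $\star=\circ,\wedge$, the sum $\gmap_{X,S}=\sum_\spt\gmap_{X,S,\spt}$ is finite. It defines a map $\HF(Y,L)\to\HF(Y',L')$ which preserves the weak submodules and is the identity for a product. Summing \eqref{eq:composition} over $\spt$ and $\spt'$ gives $\gmap_{X',S'}\circ\gmap_{X,S}=\gmap_{X'',S''}$.
\end{proof}

\begin{rmk}
Suppose that $\qq$ is obtained from $\pp$ by adding two adjacent basepoints $w$ and $z$. The vertical arcs, together with a short arc at the new outgoing point $w$, form a rooted forest whose map is the quasi-stabilization $S^+$. Thus $\iota_{\pp,\qq}$ is the identification used in \cite[Proposition~3.4]{Ef}, and the modules constructed here are the modules of that paper.
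\end{rmk}

\begin{thebibliography}{HKM}

\bibitem[AE]{AE} A.~Alishahi and E.~Eftekhary, \emph{Tangle Floer homology and cobordisms between tangles}, J. Topol. \textbf{13} (2020).

\bibitem[Ef]{Ef} E.~Eftekhary, \emph{A Heegaard-Floer TQFT for link cobordisms}, arXiv:2406.14311.

\bibitem[Fi]{Fi} E.~Fink, \emph{Combinatorial sutured TQFT as exterior algebra}, arXiv:1210.0238.

\bibitem[HKM]{HKM} K.~Honda, W.~H.~Kazez and G.~Mati\'c, \emph{Contact structures, sutured Floer homology and TQFT}, arXiv:0807.2431.

\bibitem[Ju]{Ju} A.~Juh\'asz, \emph{Cobordisms of sutured manifolds and the functoriality of link Floer homology}, Adv. Math. \textbf{299} (2016), 940--1038.

\bibitem[JTZ]{JTZ} A.~Juh\'asz, D.~Thurston and I.~Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{273} (2021).

\bibitem[JZ]{JZ} A.~Juh\'asz and I.~Zemke, \emph{Stabilization distance bounds from link Floer homology}, arXiv:1810.09158.

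\bibitem[KM]{KM} T.~K\'alm\'an and D.~V.~Mathews, \emph{Tight contact structures on Seifert surface complements}, J. Topol. \textbf{13} (2020).

\bibitem[Ma]{Ma} R.~Mahkam, \emph{Grid triples, link cobordisms in $\overline{\mathbb{CP}}^2$ and the computation of Heegaard-Floer TQFT}, arXiv:2611.03714.

\bibitem[OS1]{OS-3m} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159} (2004), 1027--1158.

\bibitem[OS2]{OS-knot} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OS3]{OS-4m} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem[OS4]{OS-link} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008), 615--692.

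\bibitem[Ra]{Ras} J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Sa]{Sa} S.~Sarkar, \emph{Moving basepoints and the induced automorphisms of link Floer homology}, Algebr. Geom. Topol. \textbf{15} (2015), 2479--2515.

\bibitem[Ze1]{Ze1} I.~Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. \textbf{12} (2019), 94--220; arXiv:1610.05207.

\bibitem[Ze2]{Ze2} I.~Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. \textbf{119} (2019), 214--265; arXiv:1705.01117.

\bibitem[Ze3]{Ze3} I.~Zemke, \emph{A graph TQFT for hat Heegaard Floer homology}, Quantum Topol. \textbf{12} (2021), 439--460.

\end{thebibliography}

\end{document}
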